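\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\bR{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\title{Polynomial-Delay Enumeration of Minimal Dominating Sets on Disk Graphs and on Graphs of Bounded Merge-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A support of a hypergraph is a graph in which every hyperedge is connected. We give a polynomial delay algorithm that enumerates the minimal transversals of hypergraphs whose supports are sparse in a suitable sense. It follows that the minimal dominating sets of unit disk graphs, and more generally of disk graphs and pseudo-disk graphs, can be enumerated with polynomial delay. The same holds for every graph class of bounded twin-width or bounded merge-width. The algorithm needs no geometric model and no decomposition. For these classes only incremental polynomial time was known. In contrast, under the Strong Exponential Time Hypothesis, polynomial delay is impossible for unit ball graphs in $\bR^8$.
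\end{abstract}

\section{Introduction}

An enumeration algorithm lists all solutions of an instance, of which there may be exponentially many. There are three standard levels of efficiency. The total time may be polynomial in the input and the output. More strongly, the time to find the next solution may be polynomial in the input and the number of solutions found so far, which is called incremental polynomial time. Most strongly, this time may be polynomial in the input alone, which is called polynomial delay. Only the last level guarantees a total time linear in the number of solutions.

Two central problems of the area are to enumerate the minimal transversals of a hypergraph and the minimal dominating sets of a graph. Kant\'e et al.~\cite{KLMN} proved them equivalent. Kobayashi, Kurita and Wasa~\cite{KKW} recently showed that they have no output-polynomial algorithm under the Exponential Time Hypothesis, so the question is which structure makes them tractable. Polynomial delay is known, among other classes, for degenerate graphs~\cite{EGM}, graphs of bounded clique-width~\cite{Courcelle}, chordal graphs~\cite{chordal}, line graphs~\cite{line}, and graphs given with an ordering of bounded MIM-width~\cite{GHKKSV}.

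Less is known about intersection graphs in the plane. Golovach et al.~\cite{GHKKSV} obtained incremental polynomial time for unit square graphs given with a realization. Unit disk graphs remained an open case (see e.g.~\cite{BDHPR}). Incremental polynomial time for them is now a consequence of a theorem of Mary~\cite{MaryVC} on hypergraphs of bounded VC-dimension; see~\cite{EMR} for earlier work on geometric hypergraphs. That theorem cannot be improved to polynomial delay. Mary~\cite{MaryLB} also showed that the Strong Exponential Time Hypothesis (SETH) rules this out already for hyperedges of size four.

In this paper we show that a single algorithm enumerates all minimal dominating sets with polynomial delay on
\begin{itemize}
\item unit square graphs, unit disk graphs, disk graphs and pseudo-disk graphs, and
\item every class of bounded merge-width, and so every class of bounded twin-width.
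\end{itemize}
It also enumerates minimal hitting sets and minimal covers for non-piercing regions in the plane and for halfspaces in $\bR^3$, and minimal distance-$r$ dominating sets in graphs that exclude a minor, with $r$ part of the input. The algorithm sees only the abstract graph or hypergraph. As far as we know, polynomial delay was open even for unit square graphs given with a realization, and for graphs given with a contraction sequence of bounded width. The algorithm has two drawbacks. It stores the solutions it has found, and the degree of the polynomial is a large constant depending on the class.

In Section~\ref{sec:main} we prove the general theorem. We traverse a directed graph on the set of solutions, as in~\cite{SS}, in the flipping method~\cite{GHKV} and in proximity search~\cite{CU}. Exchanges of constant size, known from geometric local search~\cite{CH,MR}, lead to any target solution unless a few outside vertices can replace a larger part of it. Undoing such a replacement may require arbitrarily many vertices. We show that some replacement can nevertheless be undone once constantly many hyperedges are guessed. This statement is in the spirit of Pinchasi's theorem that every family of pseudo-disks has a ``small'' member~\cite{Pinchasi}. We prove it by a fixed point argument followed by random sampling in the style of Clarkson and Shor~\cite{CS}. In Section~\ref{sec:appl} we apply the theorem to the classes above. There we also deduce from~\cite{MaryLB} that, under SETH, the result for unit disk graphs does not extend to dimension eight.

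\section{Definitions and preliminaries}\label{sec:defs}

{\bf Hypergraphs.}
A hypergraph $\cH=(V,E)$ has a finite vertex set $V$ and a finite family $E$ of subsets of $V$, its hyperedges. Repeated hyperedges are allowed and are treated as different elements of $E$. We let $\|\cH\|=|V|+|E|$ and $E(v)=\{e\in E\mid v\in e\}$. For $F\subseteq E$ we let $V(F)$ be the union of the hyperedges of $F$. We say that $F$ \emph{covers} the vertices and the subsets of $V(F)$.

A \emph{transversal} is a set of vertices that meets every hyperedge. We assume that no hyperedge is empty, as otherwise there is nothing to enumerate. A hyperedge $e$ is \emph{private} for a vertex $t$ of a transversal $T$ if $e\cap T=\{t\}$. A transversal is inclusion-minimal if and only if each of its vertices has a private hyperedge. The minimal dominating sets of a graph are the minimal transversals of the hypergraph of its closed neighborhoods.

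\medskip\noindent
{\bf Enumeration.}
An algorithm enumerates a family of sets with \emph{polynomial delay} if it outputs each set exactly once, and the time before the first output, between consecutive outputs and after the last output is polynomial in the size of the input.

\medskip\noindent
{\bf Supports.}
A \emph{support} of a set system $(U,\cS)$ is a graph on $U$ in which every non-empty member of $\cS$ induces a connected subgraph. A support of $X\subseteq V$ is a support of the system of the sets $e\cap X$, $e\in E$. A support of $Q\subseteq E$ is a support of the system of the sets $E(v)\cap Q$, $v\in V$.

A \emph{star family} is a family $\cP$ of pairwise disjoint non-empty subsets of $E$, called \emph{parts}, in which every part of size at least two has a \emph{center}. This is a vertex that lies in all hyperedges of that part and in no hyperedge of another part. A support of $\cP$ is a graph on $\cP$ in which, for every vertex $v$, the parts that cover $v$ (if any) induce a connected subgraph. Every subfamily of a star family is a star family, and so is every family of singletons.

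For a positive integer $c$, we say that $\cH$ is \emph{$c$-supported} if the following hold.
\begin{itemize}
\item[(S1)] Every $X\subseteq V$ has a support with at most $c|X|$ edges.
\item[(S2)] Every star family $\cP$ has a support with at most $c|\cP|$ edges.
\item[(S3)] If $T$ and $T'$ are minimal transversals and $|T\setminus T'|>c|T'\setminus T|$, then there is a transversal $R\subseteq T\cup T'$ with $|R|<|T|$ and $|R\setminus T|\le c$.
\end{itemize}
We show in Section~\ref{sec:appl} that all three conditions hold if all subsets of $V$ and of $E$ have planar supports.

\medskip\noindent
{\bf VC-dimension.}
The \emph{traces} of a set system $(U,\cS)$ on $X\subseteq U$ are the sets $S\cap X$, $S\in\cS$. The set $X$ is \emph{shattered} if all its subsets are traces, and the \emph{VC-dimension} is the largest size of a shattered set. We use three classical results.

\begin{fact}\label{fact:vc}
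Let $(U,\cS)$ be a finite set system of VC-dimension at most $d$, let $f$ be a probability distribution on $U$, and let $\varepsilon,\delta>0$.
\begin{itemize}
\item[(i)] \cite{Assouad} The dual system, on the ground set $\cS$, has VC-dimension less than $2^{d+1}$.
\item[(ii)] \cite{HW} There is a subset of $U$, of size bounded by a function of $d$ and $\varepsilon$, that meets every $S\in\cS$ with $f(S)>\varepsilon$.
\item[(iii)] \cite{VC} There is an integer $L$, depending only on $d$ and $\delta$, such that the following holds with probability at least $79/80$ for $L$ independent samples from $f$. Every $S\in\cS$ contains at most $(f(S)+\delta)L$ of the samples, counted with multiplicity.
\end{itemize}
\end{fact}

\begin{lem}\label{lem:vc}
Let $\cH$ be $c$-supported.
\begin{itemize}
\item[(i)] For every star family $\cP$, the system $(V,\{V(P)\mid P\in\cP\})$ has VC-dimension less than $2^{2c+2}$.
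\item[(ii)] For every $\varepsilon>0$ there is an integer $h=h(c,\varepsilon)$ with the following property. If $F\subseteq E$ and $W\subseteq V$ cannot be covered by at most $h$ hyperedges of $F$, then there is a probability distribution $f$ on $W$ with $f(e\cap W)\le\varepsilon$ for all $e\in F$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the system on $\cP$ that has, for each vertex $v$, the set of parts covering $v$. If $s$ parts are shattered, then their only support is the complete graph. By (S2), $\binom s2\le cs$, so $s\le 2c+1$. Now (i) follows from Fact~\ref{fact:vc}(i). Taking singletons as parts, we also see that the sets $E(v)$ form a system of VC-dimension at most $2c+1$.

Suppose that no distribution as in (ii) exists, and that $W\neq\emptyset$. By the minimax theorem there is a distribution on $F$ that gives measure more than $\varepsilon$ to $E(w)\cap F$ for each $w\in W$. By Fact~\ref{fact:vc}(ii), a bounded number of hyperedges of $F$ cover $W$.
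\end{proof}

\section{Enumeration for $c$-supported hypergraphs}\label{sec:main}

Our main result is the following.

\begin{thm}\label{thm:main}
For every positive integer $c$, the minimal transversals of a $c$-supported hypergraph can be enumerated with polynomial delay by a deterministic algorithm whose only input is the hypergraph.
\end{thm}

Throughout this section $\cH=(V,E)$ is $c$-supported. In Section~\ref{sec:moves} we describe the algorithm and reduce its correctness to Proposition~\ref{prop:key}. That proposition is proved in Sections~\ref{sec:fans} and~\ref{sec:random}. Supports, fixed points and random choices appear only in the analysis.

\subsection{Moves and shortcuts}\label{sec:moves}

Fix an ordering of $V$. For a transversal $S$, let $\min(S)$ be the minimal transversal obtained by scanning $S$ in this order and deleting each vertex whose deletion leaves a transversal.

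Let $k$ be an integer and let $T$ be a minimal transversal. A \emph{$k$-move} from $T$ is given by three sets $D\subseteq T$, $I\subseteq V$ and $Z\subseteq E$, each of size at most $k$. Put
\[
S=(T\setminus D)\cup I,\qquad C=V(\{e\in E\mid e\cap S=\emptyset\})\setminus V(Z).
\]
The move is allowed if $S\cup C$ is a transversal, and its result is then $\min(S\cup C)$. Thus we delete $D$, insert $I$, and hit the remaining hyperedges without using the vertices of $V(Z)$.

A \emph{shortcut} of $T$ is a minimal transversal $R$ with $|R|<|T|$ and $|R\setminus T|\le c$. The next lemma shows that shortcuts are the only obstacle to reaching $T$. Its proof is the exchange argument of~\cite{MR}.

\begin{lem}\label{lem:descent}
Let $T$ and $T'$ be minimal transversals such that no shortcut of $T$ is contained in $T\cup T'$. Then $T$ can be reached from $T'$ by $c(c+1)$-moves.
\end{lem}

\begin{proof}
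Let $A=T\setminus T'$ and $B=T'\setminus T$. We use induction on $|B|$. If $B=\emptyset$, then $T'=T$, so let $B\ne\emptyset$. We have $|A|\le c|B|$, since otherwise (S3) gives a transversal $R\subseteq T\cup T'$ for which $\min(R)$ is a shortcut of $T$. By (S1), $A\cup B$ has a support with at most $c(c+1)|B|$ edges. Hence some $b\in B$ has at most $c(c+1)$ neighbors in $A$. Let $I$ be the set of these neighbors.

Let $e$ be a hyperedge disjoint from $T'\setminus\{b\}$. Then $e\cap B=\{b\}$, and $e$ meets $A$ because it meets $T$. As $e\cap(A\cup B)$ is connected in the support, $e$ meets $I$. So $(T'\setminus\{b\})\cup I$ is a transversal. The move $(\{b\},I,\emptyset)$ therefore leads to a minimal transversal contained in $(T\cup T')\setminus\{b\}$, and the induction hypothesis applies to it.
\end{proof}

For a shortcut $R$ of $T$ we define
\[
X_R=T\setminus R,\qquad Y_R=R\setminus T,\qquad \Delta_R=\{e\in E\mid e\cap T\subseteq X_R\}.
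\]
The sets $X_R$ and $Y_R$ are non-empty and $|Y_R|\le c$, while $X_R$ may be large. Since $R$ is a transversal,
\begin{equation}\label{eq:meet}
\text{every hyperedge of $\Delta_R$ meets $Y_R$.}
\end{equation}
This applies in particular to the private hyperedges of the vertices of $X_R$ with respect to $T$. We call a hyperedge \emph{$R$-safe} if it contains at most one vertex of $X_R$.

\begin{prop}\label{prop:key}
There is an integer $k_0$, depending only on $c$, with the following property. If a minimal transversal $T$ has a shortcut, then there are a shortcut $R$ of $T$ and a set $Z$ of at most $k_0$ $R$-safe hyperedges such that no shortcut $R'$ of $T$ satisfies $Y_{R'}\subseteq V(\Delta_R)\setminus V(Z)$.
\end{prop}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\max\{k_0,c(c+1)\}$ and $T_0=\min(V)$. We prove by induction on $|T|$ that every minimal transversal $T$ can be reached from $T_0$ by $k$-moves. If $T$ has no shortcut, this is Lemma~\ref{lem:descent}. Otherwise take $R$ and $Z$ from Proposition~\ref{prop:key}. As $|R|<|T|$, we can reach $R$.

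Let $I=X_R\cap V(Z)$. The hyperedges of $Z$ are $R$-safe, so $|I|\le k_0$. Consider the move $(Y_R,I,Z)$ from $R$, for which $S=(T\cap R)\cup I\subseteq T$. A hyperedge disjoint from $S$ belongs to $\Delta_R$ and contains a vertex of $X_R\setminus I$. This vertex is outside $V(Z)$, and hence it is in $C$. So the move is allowed, and its result $T'$ satisfies
\[
T'\setminus T\subseteq C\subseteq V(\Delta_R)\setminus V(Z).
\]
By the choice of $R$ and $Z$, no shortcut of $T$ is contained in $T\cup T'$. By Lemma~\ref{lem:descent} we can reach $T$ from $T'$.

The algorithm is a breadth-first search from $T_0$ that stores the discovered sets in a trie. When a set leaves the queue, we output it, try its at most $(\|\cH\|+1)^{3k}$ moves, and append the results not seen before to the queue. Every minimal transversal is output exactly once, and the delay is $\|\cH\|^{O(k)}$.
\end{proof}

\subsection{Fans and their weights}\label{sec:fans}

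We now start the proof of Proposition~\ref{prop:key}. Put
\[
\Lambda=900c^4,\qquad \delta=\frac1{1000c\Lambda}.
\]
Let $L$ be given by Fact~\ref{fact:vc}(iii) for $d=2^{2c+2}$ and this $\delta$. Let $\varepsilon=\delta/L$, let $h=h(c,\varepsilon)$ be given by Lemma~\ref{lem:vc}(ii), and let $k_0=ch$. All these numbers depend only on $c$.

Assume that the proposition fails for a minimal transversal $T$. From now on all shortcuts are shortcuts of $T$. For each $t\in T$ we fix a private hyperedge $p_t$. Our aim is to find a star family that violates (S2).

A \emph{fan} is a triple $g=(R,y,W)$ such that
\begin{itemize}
\item $R$ is a shortcut, $y\in Y_R$ and $W\subseteq V(\Delta_R\cap E(y))$, and
\item $W$ cannot be covered by at most $h$ $R$-safe hyperedges.
\end{itemize}
We write $R_g,y_g,W_g,X_g,Y_g$ for $R,y,W,X_R,Y_R$. For a function $\lambda\colon V\to\bR$ let
\[
\theta(\lambda)=\min_{R}\ \max_{y\in Y_R}\lambda(y),
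\]
where $R$ ranges over all shortcuts. A fan $g$ is \emph{tight} for $\lambda$ if $\lambda\le\theta(\lambda)$ on $Y_g$ and $\lambda\ge\theta(\lambda)$ on $W_g$.

\begin{lem}\label{lem:tight}
Every function $\lambda\colon V\to\bR$ has a tight fan.
\end{lem}

\begin{proof}
Let $R$ attain the minimum in $\theta(\lambda)$, and call a vertex $v$ \emph{heavy} if $\lambda(v)\ge\theta(\lambda)$. For $y\in Y_R$ let $W_y$ be the set of heavy vertices of $V(\Delta_R\cap E(y))$. Suppose that each $W_y$ can be covered by at most $h$ $R$-safe hyperedges. By~\eqref{eq:meet}, a set $Z$ of at most $ch$ such hyperedges then covers all heavy vertices of $V(\Delta_R)$. For every shortcut $R'$ the set $Y_{R'}$ contains a heavy vertex, so $R$ and $Z$ satisfy Proposition~\ref{prop:key}, contrary to our assumption. Hence some $(R,y,W_y)$ is a fan, and it is tight.
\end{proof}

For each fan $g$ we fix, by Lemma~\ref{lem:vc}(ii), a distribution $f_g$ on $W_g$ that gives measure at most $\varepsilon$ to every $R_g$-safe hyperedge. We regard it as a distribution on $V$. For each $w\in W_g$ we fix a hyperedge $e_g(w)\in\Delta_{R_g}$ that contains both $y_g$ and $w$. A \emph{sample} of $g$ consists of $L$ vertices $w_1,\ldots,w_L$ drawn independently from $f_g$, and it defines the set
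\[
P_g=\{e_g(w_1),\ldots,e_g(w_L)\}.
\]
Let $\kappa_g(v)$ be the probability that $P_g$ covers $v$.

The sets $P_g$ will be parts of our star family. We need the center $y_g$ to avoid the other parts, and we need many of the vertices $w_j$ to be covered by other parts. Both requirements depend on which fans are used. The next lemma gives weights on the fans that balance them.

\begin{lem}\label{lem:weights}
There are a number $m>0$, weights $\nu(g)\in[0,1]$ on the fans and weights $\zeta(t)\in[0,1]$ on $T$ such that the following hold, where
\[
\ell(v)=\sum_g\nu(g)\kappa_g(v)+\sum_{t\,:\,v\in p_t}\zeta(t).
\]
\begin{itemize}
\item[(i)] $\sum_g\nu(g)=m$ and $\sum_t\zeta(t)=\Lambda m$.
\item[(ii)] If $\nu(g)>0$, then $\ell\le1$ on $Y_g$ and $\ell\ge1$ on $W_g$.
\item[(iii)] For each $t\in T$, the fans $g$ with $Y_g\cap p_t\ne\emptyset$ have total weight at most $c/\Lambda$.
\end{itemize}
\end{lem}

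\begin{proof}
Let $K$ be the set of pairs $(\pi,z)$, where $\pi$ is a probability distribution on the fans and $z$ is one on $T$. The set of fans is finite, and it is non-empty by Lemma~\ref{lem:tight}. So $K$ is a product of two simplices. For $(\pi,z)\in K$ define
\[
\lambda(v)=\sum_g\pi(g)\kappa_g(v)+\Lambda\sum_{t\,:\,v\in p_t}z(t),
\qquad
\gamma(t)=\sum_{g\,:\,Y_g\cap p_t\ne\emptyset}\pi(g).
\]
Let $\Phi(\pi,z)$ consist of those $(\pi',z')\in K$ for which $\pi'$ is concentrated on the fans that are tight for $\lambda$, and $z'$ is concentrated on the vertices that maximize $\gamma$. This set is convex, and it is non-empty by Lemma~\ref{lem:tight}. Being tight and being a maximizer are both expressed by weak inequalities between continuous functions of $(\pi,z)$, so the graph of $\Phi$ is closed. By Kakutani's theorem~\cite{Kakutani}, a map with these properties has a fixed point $(\pi,z)\in\Phi(\pi,z)$.

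Let $\lambda$ and $\gamma$ belong to this fixed point, and let $\theta=\theta(\lambda)$. If $\pi(g)>0$, then $g$ is tight and $\kappa_g(y_g)=1$, so $\theta\ge\lambda(y_g)\ge\pi(g)>0$. Put $m=1/\theta$, $\nu=\pi/\theta$ and $\zeta=\Lambda z/\theta$. Then $\ell=\lambda/\theta$, and (i) and (ii) hold. Property (iii) follows from
\[
\max_t\gamma(t)=\sum_t z(t)\gamma(t)\le\sum_g\pi(g)\sum_{y\in Y_g}\ \sum_{t\,:\,y\in p_t}z(t)
\le\sum_g\pi(g)\sum_{y\in Y_g}\frac{\lambda(y)}\Lambda\le\frac{c\theta}\Lambda .
\]

It remains to bound the weights by $1$. By~\eqref{eq:meet}, each $Y_g$ meets some $p_t$. Hence $\nu(g)\le c/\Lambda\le1$ and $\max_t\gamma(t)>0$. If $\zeta(t)>0$, then $t$ maximizes $\gamma$, so $p_t$ contains a vertex $y\in Y_g$ for some $g$ with $\nu(g)>0$. Then $\zeta(t)\le\ell(y)\le1$.
\end{proof}

We discard the fans of weight zero. Two fans $g$ and $g'$ \emph{overlap} if $X_g\cap X_{g'}\ne\emptyset$; in particular, every fan overlaps itself. Let $o(g)$ be the total weight of the fans that overlap $g$. We call $g$ \emph{regular} if $o(g)\le1/10$.

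\begin{lem}\label{lem:regular}
The regular fans have total weight at least $9m/10$.
\end{lem}

\begin{proof}
Let $U=\bigcup_{t\in T}p_t$. For $u\in U$ let $\omega(u)$ be the total weight of the fans $g$ with $u\in Y_g$. Let $\Omega=\sum_{u\in U}\omega(u)$, so that $\Omega\le cm$. With $\eta=c^2/\Lambda$, Lemma~\ref{lem:weights}(iii) gives $\sum_{u\in p_t}\omega(u)\le\eta$ for every $t$. Call $u,v\in U$ \emph{close} if some $p_t$ contains both.

Choose $X\subseteq U$ by taking each $u$ independently with probability $\omega(u)/(2\eta)$. Let $u\ne v$ be in $p_t$. With probability at least $1/2$ no other vertex of $p_t$ is taken. So with probability at least $\omega(u)\omega(v)/(8\eta^2)$ we have $p_t\cap X=\{u,v\}$, in which case $uv$ is an edge of every support of $X$. By (S1),
\[
\sum_{\{u,v\}\text{ close},\ u\ne v}\frac{\omega(u)\omega(v)}{8\eta^2}\le c\,\bE|X|=\frac{c\,\Omega}{2\eta}.
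\]
We also have $\sum_u\omega(u)^2\le\eta\Omega$. Hence the sum of $\omega(u)\omega(v)$ over all ordered close pairs, including those with $u=v$, is at most $(8c+1)\eta\Omega\le 9c^4m/\Lambda=m/100$.

If $x\in X_g\cap X_{g'}$, then $p_x$ meets both $Y_g$ and $Y_{g'}$ by~\eqref{eq:meet}, so $Y_g\times Y_{g'}$ contains a close pair. Therefore $\sum_g\nu(g)o(g)\le m/100$, and the fans with $o(g)>1/10$ have total weight at most $m/10$.
\end{proof}

\subsection{A random star family}\label{sec:random}

Let $q=1/10$. An \emph{item} is a fan or a vertex of $T$. We make the following choices independently for all items. A fan $g$ is \emph{selected} with probability $q\nu(g)$, and if so we draw a sample of $g$ and obtain the set $P_g$. A vertex $t\in T$ is selected with probability $q\zeta(t)$, and we put $P_t=\{p_t\}$. We say that an item $i$ \emph{covers} a vertex $v$ if $i$ is selected and $v\in V(P_i)$. By the definition of $\ell$,
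\begin{equation}\label{eq:load}
\sum_i\Pr[\,i\text{ covers }v\,]=q\,\ell(v)\qquad\text{for all }v\in V.
\end{equation}

A selected fan $g$ is \emph{kept} if no other item covers $y_g$. Every selected vertex of $T$ is kept. Let $\cP$ consist of the sets $P_i$ of the kept items. For a kept fan $g$, the vertex $y_g$ lies in all hyperedges of $P_g$ and in no hyperedge of another selected item. So these sets are pairwise disjoint and $\cP$ is a star family. For each outcome we fix a support of $\cP$ with at most $c|\cP|$ edges.

For a fan $g$, let $d(g)$ be the degree of $P_g$ in this support if $g$ is kept, and let $d(g)=0$ otherwise. Let $r(g)$ be the number of selected fans $g'\ne g$ such that $g$ covers $y_{g'}$.

\begin{lem}\label{lem:upper}
$\bE\sum_g\bigl(d(g)+r(g)\bigr)\le4c\Lambda qm$.
\end{lem}

\begin{proof}
We have $\sum_gd(g)\le2c|\cP|$ and $\bE|\cP|\le q(1+\Lambda)m$. By independence, by~\eqref{eq:load} and by Lemma~\ref{lem:weights}(ii),
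\[
\bE\sum_g r(g)\le\sum_{g'}q\nu(g')\cdot q\,\ell(y_{g'})\le q^2m.
\]
Finally, $2c(1+\Lambda)+q\le4c\Lambda$.
\end{proof}

For the opposite bound, fix a regular fan $g$. Call an item \emph{foreign} if it is a vertex of $T$ or a fan that does not overlap $g$. Each $p_t$ is $R_g$-safe. If $g'$ is a foreign fan, then the hyperedges of $\Delta_{R_{g'}}$ meet $T$ only in $X_{g'}$, so they are $R_g$-safe too. Consequently,
\begin{equation}\label{eq:small}
f_g(V(P_i))\le L\varepsilon=\delta\qquad\text{for every selected foreign item }i.
\end{equation}
Let $\cP'$ be the star family that we would obtain if $g$ were not selected and all other choices stayed the same. Let $\cE$ be the event that every selected item other than $g$ is foreign and does not cover $y_g$. Both $\cP'$ and $\cE$ depend only on the items other than $g$. For $w\in W_g$, let $\cE_w$ be the event that $\cE$ holds and some part of $\cP'$ covers $w$.

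\begin{lem}\label{lem:hit}
$\sum_{w\in W_g}f_g(w)\Pr[\cE_w]\ge1/40$.
\end{lem}

\begin{proof}
For a foreign item $i$, let $\alpha_i(w)$ be the probability that $i$ covers $w$ but not $y_g$, and let $\beta_i(w)$ be the probability that it covers both. In this proof sums over $i$ range over foreign items. Put $a(w)=\min\{q,\sum_i\alpha_i(w)\}$. We have $\ell(w)\ge1$, and the items that are not foreign contribute at most $q\,o(g)\le q/10$ to~\eqref{eq:load}. Therefore
\[
a(w)\ge\frac{9q}{10}-\sum_i\beta_i(w).
\]
By~\eqref{eq:small}, $\sum_wf_g(w)\beta_i(w)\le\delta\Pr[\,i\text{ covers }y_g\,]$. We sum this over $i$ and use $\ell(y_g)\le1$ to get
\[
\sum_wf_g(w)a(w)\ge\frac{9q}{10}-\delta q\ge\frac q2=\frac1{20}.
\]
So it suffices to prove that $\Pr[\cE_w]\ge a(w)/2$.

Fix $w$. Each $\alpha_i(w)$ is at most $q$, so there is a set $J$ of foreign items with $a(w)\le\sum_{i\in J}\alpha_i(w)\le2q$. For $i\in J$, let $F_i$ be the event that $i$ covers $w$ but not $y_g$, and that no item $j\notin\{g,i\}$ does any of the following:
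\begin{itemize}
\item[(a)] $j$ covers $y_g$;
\item[(b)] $j$ is selected and is not foreign;
\item[(c)] $j$ covers $y_i$ (this applies only if $i$ is a fan);
\item[(d)] $j\in J$, and $j$ covers $w$ but not $y_g$.
\end{itemize}
By the union bound, the probabilities that some $j$ does (a), (b), (c) or (d) are at most $q$, $q/10$, $q$ and $2q$, respectively. Their sum is less than $1/2$, and these events are independent of the choices made for $i$. Thus $\Pr[F_i]\ge\alpha_i(w)/2$. The events $F_i$ are pairwise disjoint by (d). Each $F_i$ implies $\cE$ by (a) and (b), and implies $P_i\in\cP'$ by (c). Hence $\Pr[\cE_w]\ge\sum_{i\in J}\Pr[F_i]\ge a(w)/2$.
\end{proof}

\begin{lem}\label{lem:lower}
$\bE[\,d(g)+r(g)\mid g\text{ is selected}\,]\ge1/(160\delta)$.
\end{lem}

\begin{proof}
We condition on $g$ being selected. Its sample $w_1,\ldots,w_L$ is independent of $\cP'$ and $\cE$. If $\cE$ holds, let $s$ be the fraction of indices $j$ such that a part of $\cP'$ covers $w_j$. Otherwise let $s=0$. By Lemma~\ref{lem:hit}, $\bE s\ge1/40$.

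Let $\cB$ be the event that $\cE$ holds and a single part of $\cP'$ covers $w_j$ for more than $2\delta L$ indices $j$. Fix choices for the items other than $g$ for which $\cE$ holds. The sets $V(P)$, $P\in\cP'$, have $f_g$-measure at most $\delta$ by~\eqref{eq:small}, and they form a system of VC-dimension less than $2^{2c+2}$ by Lemma~\ref{lem:vc}(i). So $\Pr[\cB]\le1/80$ by the choice of $L$.

Suppose that $\cE$ holds and $\cB$ does not. Then $g$ is kept, and $\cP$ arises from $\cP'$ by deleting at most $r(g)$ parts and adding $P_g$. Consider an index $j$ such that a part of $\cP'$ covers $w_j$ but no deleted part does. Then $w_j$ is covered by $P_g$ and by another part of $\cP$. By the definition of a support, a neighbor of $P_g$ covers $w_j$. So at most $d(g)+r(g)$ parts of $\cP'$ account for all indices counted by $s$, and $s\le2\delta(d(g)+r(g))$.

This inequality is trivial when $\cE$ fails, and $s\le1$ when $\cB$ holds. Hence
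$1/40\le2\delta\,\bE[d(g)+r(g)]+1/80$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemmas~\ref{lem:regular} and~\ref{lem:lower},
\[
\bE\sum_g\bigl(d(g)+r(g)\bigr)\ge\sum_{g\text{ regular}}\frac{q\nu(g)}{160\delta}\ge\frac9{10}\cdot\frac{1000}{160}\,c\Lambda qm>5c\Lambda qm.
\]
This contradicts Lemma~\ref{lem:upper}.
\end{proof}

\section{Enumeration for geometric graphs and graphs of bounded merge-width}\label{sec:appl}

We now apply Theorem~\ref{thm:main}. Section~\ref{sec:exchange} gives a way to verify (S3). We use it for geometric classes in Section~\ref{sec:geometry} and for merge-width in Section~\ref{sec:mw}. Section~\ref{sec:balls} contains the lower bound.

\subsection{The exchange condition}\label{sec:exchange}

Suppose that $\cH$ satisfies (S1) and (S2) with a positive integer $a$ in place of $c$. For minimal transversals $T$ and $T'$, let $A=T\setminus T'$ and $B=T'\setminus T$. A set $Y\subseteq B$ \emph{replaces} $x\in A$ if it meets every hyperedge $e$ with $e\cap T=\{x\}$.

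\begin{lem}\label{lem:replace}
Let $|A|\ge|B|$ and let $\Gamma$ be a support of $A\cup B$ with at most $a|A\cup B|$ edges. Then $N_\Gamma(x)\cap B$ replaces $x$ for every $x\in A$, and it has size at most $4a$ for at least half of the vertices $x\in A$.
\end{lem}

\begin{proof}
If $e\cap T=\{x\}$, then $e$ meets $B$ because it meets $T'$. The set $e\cap(A\cup B)$ is connected and has no vertex of $A$ other than $x$, so it contains a neighbor of $x$ in $B$. The second claim holds because $\Gamma$ has at most $2a|A|$ edges.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $b$ be a positive integer. Suppose that whenever $|A|\ge|B|\ge1$, there are at most $b|B|$ subsets of $B$, each of size at most $4a$, such that at least half of the vertices of $A$ are replaced by one of them. Then $\cH$ is $c$-supported for $c=8ab(2a+1)$.
\end{lem}

\begin{proof}
Only (S3) needs a proof. Let $|A|>c|B|$. Then $T\ne T'$, so $B\ne\emptyset$. One of the given sets $Y$ replaces all vertices of a set $A_1\subseteq A$ with $|A_1|>4a(2a+1)$. Take a support of $A_1$ with at most $a|A_1|$ edges. By Tur\'an's theorem it has an independent set $X$ with $|X|\ge|A_1|/(2a+1)>4a\ge|Y|$.

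Let $e$ be a hyperedge with $e\cap T\subseteq X$. Then $e\cap T=e\cap A_1$ is non-empty, connected and independent. So it is a single vertex, and $e$ meets $Y$. Thus $(T\setminus X)\cup Y$ is a transversal as required.
\end{proof}

\subsection{Supports that exclude a minor}\label{sec:geometry}

\begin{thm}\label{thm:minor}
Fix an integer $t$. If every subset of $V$ and every subset of $E$ has a $K_t$-minor-free support, then the minimal transversals of $(V,E)$ can be enumerated with polynomial delay.
\end{thm}

\begin{proof}
There are integers $a$ and $b$, depending only on $t$, such that every $K_t$-minor-free graph $\Gamma$ has at most $a|V(\Gamma)|$ edges~\cite{Mader}, and at most $b|B|$ different sets $N_\Gamma(x)\cap B$ for each non-empty $B\subseteq V(\Gamma)$~\cite{RSS}. This gives (S1).

For a star family $\cP$, take a $K_t$-minor-free support of the set $Q$ of all hyperedges in its parts. A part with center $y$ equals $E(y)\cap Q$, so all parts are connected. Contracting them gives a $K_t$-minor-free support of $\cP$, which proves (S2).

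Lemma~\ref{lem:replace}, applied to a $K_t$-minor-free support, provides the sets needed in Lemma~\ref{lem:criterion}. Now apply Theorem~\ref{thm:main}.
\end{proof}

A family of connected regions in the plane is \emph{non-piercing} if the difference of any two of them is connected. An example is a family of \emph{pseudo-disks}, that is, of Jordan regions whose boundaries pairwise are disjoint or cross exactly twice. As usual, regions are assumed to be in general position. Raman and Ray~\cite{RR} proved the following. If $V$ and $E$ are finite non-piercing families, and each region of $E$ is viewed as the set of regions of $V$ that it intersects, then this set system has a planar support. Either family may consist of points.

\begin{cor}\label{cor:geometry}
Minimal transversals can be enumerated with polynomial delay for the hypergraphs $(V,E)$ that have a representation of one of the following kinds. The representation need not be given.
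\begin{itemize}
\item[(i)] $V$ and $E$ are non-piercing families, and $v\in e$ if and only if the two regions intersect.
\item[(ii)] For a fixed $t$, each $u\in V\cup E$ has a radius $r_u\ge0$ and a center $c_u$ in a $K_t$-minor-free graph with positive edge lengths, and $v\in e$ if and only if $\dist(c_v,c_e)\le r_v+r_e$.
\item[(iii)] One of $V$ and $E$ consists of points of $\bR^3$, the other consists of halfspaces, and incidence is containment.
\end{itemize}
\end{cor}

\begin{proof}
Each case is symmetric in $V$ and $E$. By Theorem~\ref{thm:minor} it is enough to find, for every $X\subseteq V$, a support that excludes a fixed minor. In case (i) this is the theorem of Raman and Ray.

In case (ii) we use the standard Voronoi construction (compare~\cite{Bousquet}). Let $t\ge3$ and let $\rho$ be larger than all radii. For each $v\in X$ attach a new leaf $\hat v$ to $c_v$ by an edge of length $\rho-r_v$. The graph stays $K_t$-minor-free, and $v\in e$ if and only if $\dist(c_e,\hat v)\le\rho+r_e$. Delete the components without a new leaf. Assign every node to its nearest new leaf, breaking ties by a fixed order of $X$. Each class contains its leaf and is connected, so contracting the classes gives a $K_t$-minor-free graph on $X$. Let $v\in e\cap X$. If a node on a shortest path from $c_e$ to $\hat v$ is assigned to $\hat u$, then $\dist(c_e,\hat u)\le\dist(c_e,\hat v)$, and so $u\in e$. Hence $v$ is joined within $e\cap X$ to the class of $c_e$, and the graph is a support.

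In case (iii), homogeneous coordinates represent $V$ and $E$ by vectors of $\bR^4$ such that $v\in e$ if and only if $\langle v,e\rangle>0$. After a small perturbation, none of these products is zero and any four vectors are linearly independent. We may assume $|X|\ge5$.

Suppose that $0$ is in the convex hull of $X$. By Carath\'eodory's theorem it is in the convex hull of five vectors of $X$, and every hyperedge contains one of them. Joining each of the five to all other vertices of $X$ gives a $K_7$-minor-free support.

Otherwise, positive scaling places $X$ in an affine $3$-space, where its convex hull is a simplicial polytope. The graph of this polytope is planar, and its vertices in any halfspace induce a connected subgraph. Join one vertex $z$ of the polytope to all its other vertices. Every remaining point of $X$ lies in a tetrahedron spanned by $z$ and a facet, and we join it to the four corners. A halfspace that contains the point contains one of the corners, so we obtain a support. The corners form a clique, so the support is $K_6$-minor-free.
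\end{proof}

\begin{cor}\label{cor:disks}
The minimal dominating sets of unit square graphs, unit disk graphs, disk graphs and intersection graphs of pseudo-disks can be enumerated with polynomial delay, given only the graph. For fixed $t$, the same holds for the minimal distance-$r$ dominating sets of a $K_t$-minor-free graph, where $r$ and the edge lengths are part of the input.
\end{cor}

\begin{proof}
Consider finitely many balls of any norm on $\bR^2$, such as disks or axis-parallel squares. Draw all segments between their centers, and make every center and every crossing a node. This gives a planar graph whose distances between centers agree with the norm. So the closed neighborhood hypergraph is of kind (ii). For pseudo-disks it is of kind (i), where $E$ is a slightly translated copy of $V$. For distance-$r$ domination use (ii), with radius $0$ on $V$ and radius $r$ on $E$.
\end{proof}

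\subsection{Graphs of bounded merge-width}\label{sec:mw}

Merge-width was introduced by Dreier and Toru\'nczyk~\cite{DT}, who showed that all classes of bounded twin-width or bounded expansion have bounded merge-width. For a graph $G$ and a first-order formula $\varphi(x,y)$, let $\cH_\varphi(G)$ be the hypergraph on $V(G)$ with the hyperedges $e_u=\{v\mid G\models\varphi(v,u)\}$, $u\in V(G)$.

\begin{thm}\label{thm:mw}
Fix a class $\cC$ of bounded merge-width and a first-order formula $\varphi(x,y)$. Given only $G\in\cC$, the minimal transversals of $\cH_\varphi(G)$ can be enumerated with polynomial delay. In particular, this holds for minimal dominating sets, minimal total dominating sets and, for fixed $r$, minimal distance-$r$ dominating sets.
\end{thm}

We do not need the definition of merge-width, but only the following property.

\begin{fact}[\cite{BG,DT}]\label{fact:linear}
Let $\cC$ have bounded merge-width, and let $\psi(x,y)$ be a first-order formula that may use additional unary predicates. There is a constant $\gamma$ such that for every $G\in\cC$, every choice of the predicates and every non-empty $Z\subseteq V(G)$, there are at most $\gamma|Z|$ different sets $\{x\in Z\mid G\models\psi(x,y)\}$, $y\in V(G)$.
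\end{fact}

Indeed, the graphs whose edges are the pairs $xy$ with $x\in Z$, $y\notin Z$ and $\psi(x,y)$ form a first-order transduction of $\cC$. They have bounded merge-width by~\cite{DT}, and hence linear neighborhood complexity by~\cite{BG}. The vertices $y\in Z$ add at most $|Z|$ sets.

We also use Haussler's packing lemma in the linear case.

\begin{fact}[\cite{Haussler}, see {\cite[Section 5.3]{Matousek}}]\label{fact:packing}
For every $\gamma$ there is $M$ with the following property. Let a system of at least two subsets of $\Sigma$ have at most $\gamma|X|$ traces on every non-empty $X\subseteq\Sigma$. If any two of its members differ in more than $D\ge1$ elements, then it has at most $M|\Sigma|/D$ members.
\end{fact}

\begin{lem}\label{lem:linear}
Suppose that both $(U,\cS)$ and its dual have at most $\gamma|X|$ traces on every non-empty subset $X$ of their ground sets. Then $(U,\cS)$ has a support with at most $a|U|$ edges, where $a$ depends only on $\gamma$.
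\end{lem}

\begin{proof}
Let $D=\lceil M\gamma\rceil+1$ and $a=D+1$. The hypothesis is preserved when elements or sets are deleted, so we can use induction on $|U|$. Let $|U|\ge2$. After removing repeated sets, we have $|\cS|\le\gamma|U|$. By Fact~\ref{fact:packing} for the dual system, there are distinct $u,u'\in U$ such that at most $D$ sets contain exactly one of them.

Take a support for the traces on $U\setminus\{u\}$ and add the edge $uu'$. For each set that contains $u$ and some other element, but not $u'$, join $u$ to one other element of that set. This gives a support and adds at most $D+1$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mw}]
The hypergraph can be computed in polynomial time. We show that it is $c$-supported for some $c$ that depends only on $\cC$ and $\varphi$. We identify the hyperedge $e_u$ with $u$, so that unary predicates can mark sets of hyperedges.

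Fact~\ref{fact:linear} for $\varphi(x,y)$ and $\varphi(y,x)$, together with Lemma~\ref{lem:linear}, gives (S1). For (S2), let $\cP$ be a star family. Let $Q$ be the set of hyperedges in its parts, and let $K$ contain one center for each part of size at least two. Represent each part by one of its hyperedges. The part represented by $u$ covers $v$ if and only if
\[
\varphi(v,u)\ \vee\ \exists y\in K\ \exists u'\in Q\ \bigl(\varphi(y,u)\wedge\varphi(y,u')\wedge\varphi(v,u')\bigr).
\]
Fact~\ref{fact:linear} for this formula, with its free variables in both orders, and Lemma~\ref{lem:linear} give (S2). Let $a$ be a common constant for (S1) and (S2).

Now let $T$, $A$ and $B$ be as in Lemma~\ref{lem:criterion}. By Fact~\ref{fact:linear} there is a set $Z$ of $O(|B|)$ hyperedges that realize all traces on $B$. The \emph{type} of $x\in A$ is the set of those $u\in Z$ for which some hyperedge $e$ has $e\cap T=\{x\}$ and $e\cap B=e_u\cap B$. This relation between $u$ and $x$ is first-order definable with predicates for $T$ and $B$. So there are $O(|Z|)=O(|B|)$ types. Vertices of the same type are replaced by the same subsets of $B$. For each type choose one such subset of size at most $4a$, if there is one. By Lemma~\ref{lem:replace}, the chosen sets replace at least half of the vertices of $A$. Lemma~\ref{lem:criterion} and Theorem~\ref{thm:main} finish the proof.
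\end{proof}

\subsection{Unit ball graphs in higher dimension}\label{sec:balls}

A \emph{unit ball graph} in $\bR^d$ has points of $\bR^d$ as its vertices, and two of them are adjacent if their Euclidean distance is at most $1$. Mary~\cite{MaryLB} proved that, under SETH, the minimal transversals of hypergraphs whose hyperedges have size at most four cannot be enumerated with polynomial delay. We transfer this bound by realizing the co-bipartite construction of~\cite{KLMN} geometrically.

\begin{prop}\label{prop:lower}
Under SETH, the minimal dominating sets of unit ball graphs in $\bR^8$ cannot be enumerated with polynomial delay.
\end{prop}

\begin{proof}
Let $\cH$ have the vertices $1,\ldots,n$ and a non-empty family $E$ of hyperedges of size at most four. Let $G$ consist of two cliques $\{0,1,\ldots,n\}$ and $E$, where $v$ is adjacent to $e$ if and only if $v\in e$. No subset of $E$ dominates the vertex $0$. A minimal dominating set that meets both cliques has size two. The minimal dominating sets inside the first clique are exactly the minimal transversals of $\cH$. So a polynomial delay algorithm for $G$ gives one for $\cH$, by suppressing at most $(n+1)|E|$ outputs.

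It remains to see that $G$ is a unit ball graph in $\bR^8$. Write $e=\{i_1,\ldots,i_4\}$, with repetitions if needed, and let
\[
F_e(x)=\prod_{j=1}^4(x-i_j)^2-\frac12=x^8+a_7x^7+\cdots+a_1x+a_0 .
\]
For an integer $v$ we have $F_e(v)=-1/2$ if $v\in e$, and $F_e(v)\ge1/2$ otherwise. For small $\eta>0$ we represent $v$ and $e$ by the points
\[
\mathbf x_v=(\eta^2v,\eta^2v^2,\ldots,\eta^2v^7,\eta^3v^8),\qquad
\mathbf x_e=-(\eta a_1,\ldots,\eta a_7,s_e),
\]
where $s_e>0$ is chosen so that $\|\mathbf x_e\|^2=1+2\eta^3a_0$. As $\eta\to0$, we have $s_e=1+O(\eta^2)$ and
\[
\|\mathbf x_v-\mathbf x_e\|^2=1+2\eta^3F_e(v)+O(\eta^4).
\]
The points $\mathbf x_v$ tend to the origin, and the points $\mathbf x_e$ tend to $(0,\ldots,0,-1)$. Hence these points represent $G$ when $\eta$ is small enough.
\end{proof}

\end{document}
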